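# Tree sequences under single-crossover recombination and the error of sequentially Markov approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the coalescent with recombination for a fixed number of sampled chromosomes of arbitrary length. The usual approximations either forbid the coalescence of lineages whose ancestral material lies more than a distance $h$ apart, or cut the chromosome into independent blocks of length $h$. We prove that every such approximation can be coupled with the exact process so that the genealogical trees coincide, in topology and branch lengths, on all but an expected fraction $h^{-1+o(1)}$ of the chromosome. The bound is uniform in the length of the chromosome. For the sequentially Markov coalescent of range $h$, the exponent $-1$ is exact. It follows that the log-likelihood of a long sequence is close to a sum over blocks, and that the process of trees along the genome is Bernoulli.

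## 1 Introduction

Because of recombination, neighbouring stretches of a chromosome can descend from different ancestors. Backward in time, the genetic material of a sample is spread over lineages that split at crossovers and merge at common ancestors. In the diffusion limit, this gives the coalescent with recombination, or *ancestral recombination graph* (ARG; Hudson 1983; Griffiths and Marjoram 1997). It assigns a tree to every site, and the sequence of these trees determines the law of neutral sequence data. The process is hard to analyse because lineages can merge even when they carry distant pieces of the chromosome. In particular, the tree sequence is not Markov along the genome (Wiuf and Hein 1999).

Baake and von Wangenheim (2014) studied a regime in which this difficulty disappears. If the population size tends to infinity while the crossover probabilities and the number of generations stay fixed, separated segments never meet again. They are then conditionally independent, and the ancestry can be computed. These authors observed that the *sequentially Markov coalescent* (SMC) of McVean and Cardin (2005) neglects the same kind of event. The SMC, however, is used on the time scale of coalescence, where such events are frequent. So are its refinements with longer memory (Marjoram and Wall 2006; Chen et al. 2009; Staab et al. 2015) and the methods that treat blocks of sequence as independent (Fearnhead and Donnelly 2002).

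The evidence for these approximations consists of simulations and of calculations for a few loci (Hobolth and Jensen 2014; Wilton et al. 2015). Wiuf (2006) proved that data from consecutive regions form an ergodic process. Depperschmidt et al. (2015) bounded the correlation between two distant trees, and Terhorst (2026) determined how fast the pairwise SMC forgets its initial state. To our knowledge, no earlier result compares the law of the *whole* tree sequence under the ARG with its law under an approximation, with an error that stays small on long chromosomes.

This paper gives such a comparison. Let SMC($h$) be the process in which two lineages may merge only if the intervals they span are at most $h$ apart. We show that the smallest expected fraction of the chromosome on which SMC($h$) and the ARG disagree, over all couplings, is

$$h^{-1+o(1)}\qquad(h\to\infty),$$

uniformly over all chromosome lengths $R\ge h^2$. The upper bound holds for every $R$. It also holds for independent blocks, and for every rule of coalescence that is exact within blocks. Thus the independence of separated segments survives at all times, in an approximate form with a sharp exponent.

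The proof rests on one observation. Two blocks interact only when the same pair of lineages merges in both of them, and the effect of such an event is bounded by the *product* of its effects on the two blocks. Section 2 sets up the model. Section 3 shows that lineages are few and occupy few length scales. This is used in Section 4 to bound the effect of one coalescence event on all trees of a block. Section 5 contains the main theorems and their consequences, and Section 6 discusses their scope.

## 2 The model

### 2.1 The ancestral process

Fix the sample size $n\ge2$. The chromosome is $[0,R)$ with $R\in\mathbb N$. A *particle* $(i,x)$ stands for site $x$ of the sampled chromosome with label $i$. A *state* is a partition of the particles into finitely many *lineages*, each a finite union of segments $\{i\}\times[x,y)$. A lineage *meets* a set of sites if it contains a particle there, and its *hull* is the smallest interval containing its sites. Distances between lineages are distances between their sets of sites.

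Time runs backward. The process starts from the $n$ lineages $\{i\}\times[0,R)$ and makes two kinds of transition.

- **(S) Splitting.** Each lineage is cut at $y$, at rate $dy$, into its parts to the left and to the right of $y$. Nothing happens if one part is empty.
- **(C) Coalescence.** Each pair of lineages $e,f$ merges at rate $r(e,f)\in[0,1]$.

The ARG is the case $r\equiv1$. In a Wright–Fisher population of $N$ chromosomes, the unit of time is $N$ generations, and a unit of length has crossover probability $1/N$ per generation. For a single chromosome, these rules define the partitioning process (Esser et al. 2016; Lambert et al. 2021).

Let $T_x(i,j)$ be the first time at which $(i,x)$ and $(j,x)$ lie in the same lineage. The matrix $T_x$ is the *tree* at $x$. It is *complete* once all its entries are determined. We call $(T_x)_{0\le x<R}$ the *tree sequence*.

### 2.2 Approximations of finite range

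For $h\in\mathbb N$, divide the chromosome into the *blocks* $B_j=[(j-1)h,jh)\cap[0,R)$.

**Definition 1.** A process with transitions (S) and (C) is a *coalescent of range $h$* if $r(e,f)=1$ whenever $e$ and $f$ meet a common block. The other rates may depend on time and on the current state in any measurable way.

The ARG has range $h$ for every $h$. The main example is SMC($h$), in which $r(e,f)=1$ if the hulls of $e$ and $f$ are at distance at most $h$, and $r(e,f)=0$ otherwise. With $h=0$, this rule gives the SMC′ of Marjoram and Wall (2006).

The following property is well known. For the segmentation process, it is the marginalisation property of Baake and von Wangenheim (2014).

**Proposition 1 (marginalisation).** *The restriction of the ARG to a finite union of segments is the ARG on that set of particles, for every initial state. The restriction of a coalescent of range $h$ to a block is the ARG on that block.*

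*Proof.* Each lineage of the restriction belongs to exactly one lineage of the full process. It is therefore cut at rate $dy$, and any two such lineages merge at rate one, whatever the rest of the state is. ∎

Write $P^{\rm ARG}$ for the law of the tree sequence under the ARG. Write $P^{\otimes h}$ for the law obtained by running independent ARGs on the blocks.

**Definition 2.** The *cells* are the intervals $[k,k+1)$, $0\le k<R$. For two tree sequences, let $\Delta(T,T')$ be the number of cells that contain a site $x$ with $T_x\ne T'_x$. For two laws, put

$$\bar d(P,P')=\frac1R\,\inf\mathbb E\,\Delta(T,T'),$$

where the infimum runs over all couplings.

This is Ornstein's distance. By Kantorovich–Rubinstein duality, $R\,\bar d(P,P')$ is the supremum of $\int F\,dP-\int F\,dP'$ over measurable $F$ with $|F(T)-F(T')|\le\Delta(T,T')$. We call such $F$ *Lipschitz*. To see that measurable $F$ suffice, apply the duality to finer and finer finite partitions of the space of trees on a cell, and take a weak limit of the couplings.

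## 3 The shape of the lineages

From now on, $\delta\in(0,1/10)$ is fixed and $h$ is large in terms of $n$ and $\delta$. We put

$$\gamma=1-\delta,\qquad M=\frac{2000}{\delta},\qquad \lambda=\frac{\delta}{\log(4M)},\qquad \varepsilon=\min\Big\{\frac{\delta}{6000},\ \frac{e^{-470/\lambda}}{48}\Big\},$$

and

$$\ell_0=h^\delta,\qquad \ell(t)=\ell_0\max\{1,1/t\},\qquad t_*=\log^2h .$$

Positive constants $C,c$ may depend on $n$ and $\delta$, but not on $h$, $R$ or the rates $r$.

### 3.1 Lineages that bridge a gap

Let $N_t(I)$ be the number of lineages that meet the interval $I$ at time $t$. Let $X_t(I,J)$ be the number that meet both $I$ and $J$. We write $(X)_2=X(X-1)$.

Cuts at sites that a lineage carries can be generated from independent Poisson processes $\Pi^1,\dots,\Pi^n$ of intensity $dx\,dt$. A point $(x,t)$ of $\Pi^i$ cuts the lineage of $(i,x)$ at $x$ if $i$ is the smallest label that this lineage carries at $x$, and is ignored otherwise. All other transitions use clocks independent of the $\Pi^i$. Put

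$$K_t(I)=n\big(1+\#\{\text{points of }\Pi^1,\dots,\Pi^n\text{ in }I\times[0,t]\}\big).$$

A segment that lies between two consecutive such points has never been cut. Hence

$$N_s(I)\le K_t(I)\quad(s\le t),\qquad \|K_t(I)\|_p\le C_p(1+|I|t)\quad(p\ge1).\tag{1}$$

**Lemma 1.** *Consider a coalescent of range $h$.*

*(a) If the intervals $I,J$ are at distance $D>0$, then*
$$\mathbb E\,(X_t(I,J))_2\le\mathbb E\big(ne^{-Dt}+K_t(I)K_t(J)/D\big)^2 .$$

*(b) The probability that a given block contains an incomplete tree at time $t$ is at most $C(1+ht)e^{-t}$.*

*Proof.* (a) Condition on the Poisson points above $I\cup J$. A cut never increases $X$, since at most one of the two parts meets both intervals. Each lineage counted by $X$ is cut between $I$ and $J$ at rate $D$. Up to time $t$, mergers increase $X$ at rate at most $b=K_t(I)K_t(J)$. Thus $X$ is dominated by an immigration–death process. At time $t$, that process is the sum of a binomial variable with parameters $n,e^{-Dt}$ and an independent Poisson variable of mean at most $b/D$. The bound follows.

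(b) Condition on all the Poisson points. They divide the block $B$ into at most $K_t(B)$ intervals, and the sites of one interval share their history up to time $t$. At a given site, two given labels are still apart with probability $e^{-t}$. Now use (1). ∎

### 3.2 The number of lineages

The work of Wiuf and Hein (1997) and Derrida and Jung-Muller (1999) suggests that an interval of length $L$ has of order $L/\log L$ ancestors. We only need the bound $o(L)$, but we need it with an exponential tail.

**Lemma 2.** *For every $\varrho>0$ there is $c>0$ such that the following holds for all large $L$ and all $t\ge1$. The ARG on an interval of length $L$ has more than $\varrho L$ lineages at some time up to $t$ with probability at most $te^{-cL}$.*

*Proof.* We use a standard drift estimate. Suppose that a process $Y$ has bounded jumps, total jump rate $O(L^2)$, and $Y_0\le y$. Suppose also that its drift is at most $-cL^2$ whenever $Y\ge y$. For small $\theta>0$, the drift of $e^{\theta(Y-y)}$ is then nonpositive when $Y\ge y$ and is $O(L^2)$ otherwise. So, for fixed $\alpha>0$, the process reaches $y+\alpha L$ by time $t$ with probability at most $C(1+L^2t)e^{-\theta\alpha L}$. The same holds for a stopped process.

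The number $N$ of lineages increases at rate at most $LN$ and decreases at rate $N(N-1)/2$. The drift estimate with $y=3L$, stopping at $4L$, proves the lemma for $\varrho=4$.

Now assume that the lemma holds for some $\varrho\le4$. Take two adjacent intervals of length $L$. Let $N_1,N_2$ count the lineages meeting them, let $X$ count those meeting both, and let $N=N_1+N_2-X$. Stop when $N_1$ or $N_2$ exceeds $\varrho L$, and put

$$Y=N-\kappa X,\qquad \kappa=28/\varrho .$$

If $Y\ge\frac32\varrho L$, then $(\kappa+1)X\le\varrho L/2$, and both $N_1-X$ and $N_2-X$ are at least $\varrho L/2$. In this situation:

- $X$ increases at rate at least $\varrho^2L^2/4$;
- $X$ decreases at rate at most $2LX+X^2/2\le4LX\le2\varrho L^2/\kappa$;
- $N$ increases at rate at most $2LN\le4\varrho L^2$.

The drift of $Y$ is thus at most $6\varrho L^2-\kappa\varrho^2L^2/4=-\varrho L^2$. Outside an event of probability $te^{-cL}$, we therefore have $Y\le\frac74\varrho L$ and $N_1+N_2\le2\varrho L$ up to time $t$. Since $(\kappa+1)N=Y+\kappa(N_1+N_2)$, this gives

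$$\frac N{2L}\le\varrho-\frac{\varrho}{8(\kappa+1)}\le\varrho-\frac{\varrho^2}{256}.$$

The lemma hence holds for $\varrho-\varrho^2/256$. Finitely many such steps lead below any positive number. ∎

Call a state on an interval $W$ *thin* if every subinterval $I$ is met by at most $\varepsilon\max\{|I|,\ell_0\}$ lineages. Divide each block into pieces of length $\ell_0$ and one shorter remainder. An interval $I$ meets at most $5\max\{|I|,\ell_0\}/\ell_0$ pieces. Apply Proposition 1 and Lemma 2, with $\varrho=\varepsilon/5$, to each piece. For every coalescent of range $h$ and every interval $W$ with $|W|\le h^2$, we obtain

$$\mathbb P(\text{the restriction to }W\text{ fails to be thin at some time}\le t_*+1)\le h^{-50}.\tag{2}$$

### 3.3 The scales occupied by a lineage

Given $\ell\ge\ell_0$, put $r_k=2^k\ell$. Let $x$ be a site of a lineage $e$. We say that scale $k\ge0$ is *occupied* at $x$ if $e$ has a site at distance in $(r_k,r_{k+1}]$ from $x$. Otherwise the scale is *empty*. A state is *$\ell$-sparse* if, for every lineage and each of its sites, at most $\lambda\log h$ scales are occupied.

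**Lemma 3.** *Consider a coalescent of range $h$, an interval $W$ with $|W|\le h^2$, and a time $t\in[h^{\delta-1},t_*]$. The restriction to $W$ at time $t$ is $\ell(t)$-sparse with probability at least $1-h^{-40}$.*

The recursion used below is related to the expansion in coalescence scenarios of Lambert et al. (2021). Here we count lineages rather than sites, which gains a factor $\varepsilon$ for each scale.

*Proof.* Write $\ell=\ell(t)\le h$ and $q=\lfloor(\lambda/9)\log h\rfloor$. Suppose that sparsity fails at $x$. At least half of the occupied scales are occupied on one side, say the right. Among these we can choose $1\le k_1<\dots<k_q$ with $k_{i+1}\ge k_i+4$. Let $x\in[z-\ell,z)$ with $z\in\ell\mathbb Z$. Put $s_0=\ell$ and $s_i=r_{k_i-1}$ for $i\ge1$. The lineage then meets all of

$$A_0=[z-\ell,z)\cap W,\qquad A_i=[z+s_i,z+4s_i)\cap W\quad(1\le i\le q).$$

Note that $s_{i+1}\ge16s_i$ for $i\ge1$. There are at most $5h^4$ choices of side, $z$ and scales. Fix one of them.

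Let $\zeta$ be the first time at which thinness fails on $W$. Before $\zeta$, at most $3\varepsilon s_i$ lineages meet $A_i$. Say that a lineage *covers* $G\subseteq\{0,\dots,q\}$ if it meets $A_i$ for all $i\in G$.

Let $\pi$ be a family of disjoint such sets, each with at least two elements. Let $\Xi_\pi$ count the ways of assigning distinct lineages to the sets $G\in\pi$ so that each lineage covers its set. Define

$$w(G)=s_{\min G}\,(3\varepsilon)^{|G|}16^{|G|-1},\qquad y_\pi(s)=\frac{\mathbb E[\Xi_\pi(s);\,\zeta>s]}{\prod_{G\in\pi}w(G)} .$$

For a singleton, $w(\{i\})=3\varepsilon s_i$ is the above bound on the number of lineages. Let $Y(s)$ be the maximum of $1$ and all $y_\pi(s)$, and let $S_\pi=\sum_{G\in\pi}s_{\max G}$. Three mechanisms change $\Xi_\pi$.

*Loss by a cut.* After a cut, at most one of the two parts covers a given $G\in\pi$. Neither does if the cut falls between the last two intervals of $G$, which happens at rate at least $s_{\max G}/2$. This contributes at most $-S_\pi y_\pi/2$ to $y_\pi'$.

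*Gain by a cut.* A new assignment can use both parts, the left one for $G_1$ and the right one for $G_2$. Then $\max G_1<\min G_2$, the original lineage covered $G_1\cup G_2$, and the cut lies in an interval of length at most $5s_{\min G_2}$. We have
$$\frac{w(G_1\cup G_2)}{w(G_1)w(G_2)}=\frac{16}{s_{\min G_2}} .$$
The contribution is therefore at most $80q^2Y$.

*Gain by a merger.* A new assignment arises only if two lineages together cover some $G\in\pi$ that neither covers alone. They then cover the two parts of a partition $G=G'\cup G''$ with $\min G\in G'$. We have $w(G')w(G'')/w(G)=s_{\min G''}/16$, and
$$\sum_{G''}s_{\min G''}\le s_{\max G}\sum_{j\ge0}(2/16)^j\le2s_{\max G}.$$
Parts that are singletons are bounded by thinness. The contribution is at most $S_\pi Y/8$.

For nonempty $\pi$, we have $S_\pi\ge\ell\ge640q^2$. Hence

$$y_\pi'\le-\tfrac12S_\pi y_\pi+\tfrac14S_\pi Y .$$

By comparison, $Y(s)\le1+Y(0)e^{-\ell s/4}$. Here $Y(0)\le n!\,(3\varepsilon)^{-q-1}$ is polynomial in $h$, while $\ell t\ge h^\delta$. So $Y(t)\le2$.

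Take $\pi=\{\{0,\dots,q\}\}$. The probability that $\zeta>t$ and that some lineage meets all the $A_i$ at time $t$ is at most $2h(48\varepsilon)^q\le2h^{-46}$. Summing over the choices and adding (2) completes the proof. ∎

**Lemma 4.** *Suppose that at most $m$ scales are occupied at each site of a lineage. Then any set of its sites with mutual distances greater than $\ell$ has at most $4^m$ elements.*

*Proof.* Suppose that $Q_0$ is a larger such set. Let $Q_{i+1}$ consist of the points of $Q_i$ in the most populated quarter of the hull of $Q_i$. Then $Q_m$ has at least two points. Take $x\in Q_m$, and let $d_i$ be the largest distance from $x$ to a point of $Q_i$. We have $d_m>\ell$ and $d_{i+1}\le\frac14\operatorname{diam}Q_i\le d_i/2$. Thus $d_0,\dots,d_m$ lie in $m+1$ different scales, a contradiction. ∎

## 4 The effect of a single coalescence event

Two lineages at distance $d$ that have just merged are separated again after a time of order $1/d$. One would therefore expect the merger to affect the trees with probability of order $1/d$. The obstacle is that both lineages meanwhile take part in many other events, so a discrepancy might spread along the chromosome. Marginalisation prevents this. We can keep everything outside one of the two lineages identical in both processes, and treat that lineage as a passenger. Adding material to a given genealogy in this way is familiar from Wiuf and Hein (1999) and Rasmussen et al. (2014).

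For a state $\xi$ on a block, let $p(\xi)$ be the probability that the ARG started from $\xi$ fails to be thin at some time in $[0,1]$. Let $\xi^{ab}$ be the state obtained by merging the lineages $a$ and $b$.

**Proposition 2.** *Let $\ell\in[\ell_0,h]$, let $\xi$ be an $\ell$-sparse state on a block, and let $a\ne b$ be lineages of $\xi$. Then $a$ meets at most $Ch^\delta\ell$ cells. Moreover, the ARGs started from $\xi$ and from $\xi^{ab}$ can be coupled with the following two properties.*

*(i) At each site not met by $a$, they induce the same partition of the labels at all times.*

*(ii) They do so at every site, except on an event of probability at most*
$$Ch^{2\delta}\frac{\ell}{\ell+\operatorname{dist}(a,b)}+p(\xi).$$

*Proof.* Put $m=\lfloor\lambda\log h\rfloor$, so that $(4M)^m\le h^\delta$. Choose a maximal set of sites of $a$ with mutual distances greater than $\ell$. At each of them, choose a particle of $a$ and call it an *anchor*. By Lemma 4 there are at most $4^m$ anchors. Every site of $a$ is within distance $\ell$ of an anchor, which proves the first claim.

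**(A) The coupling.** We maintain a set $\mathcal A\subseteq a$ of *active* particles such that both copies have the same restriction to the complement of $\mathcal A$. Initially, $\mathcal A=a$.

A transition that changes the common restriction is a merger of two of its lineages, or a cut of one of them at some $y$. It has the same rate in both copies, and we perform it in both at once, with the same $y$. All other transitions occur independently. Whenever a subset of $a$ is an entire lineage in both copies, we remove it from $\mathcal A$. This preserves the agreement.

Each copy is an ARG with respect to the joint filtration, and (i) holds. A cut in one copy never coincides with a merger in the other. For (ii), we may assume that $\operatorname{dist}(a,b)>\ell$.

**(B) Cores and levels.** Fix an anchor, at site $x$. In this step and the next, "occupied" and "empty" refer to the initial lineage $a$ at $x$.

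For an empty scale $k$, the *core of level $k$* consists of the particles of $a$ within distance $r_k$ of $x$. The level is *intact* if, in both copies, the particles of the anchor's lineage within distance $r_{k+1}$ of $x$ are exactly those of the core. For $d\ge0$, let $k[d]$ be the largest empty scale $k$ with $r_{k+1}<d$.

The anchor starts at level $k[\operatorname{dist}(x,b)]$. When it is at level $k$, it moves to level $k[d]$ if one of the following happens in either copy:

- its lineage merges with a lineage at distance $d\le r_{k+1}$ from $x$;
- a cut at distance $d$ from $x$ separates it from part of the core.

If both copies are affected at once, we use the smaller $d$. The current level is then always intact. The anchor *fails* if the required level does not exist. It is *released* when its lineage equals the core in both copies, and it is no longer followed afterwards.

Suppose that no anchor has failed. Every active particle then lies in the core of an unreleased anchor. This has two consequences.

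First, the partitions of the labels agree at every site. Indeed, at a site with active particles, their labels form one class in both copies, and the other particles belong to the common restriction.

Second, suppose that the copy started from $\xi$ is thin, and let $d\ge\ell$. In either copy,

$$\text{at most }4\varepsilon d\text{ lineages come within distance }d\text{ of a given site}.\tag{3}$$

For the first copy, thinness gives the bound $2\varepsilon d$. In the second copy, each additional lineage contains an anchor within distance $d+\ell$ of the site, and there are at most $5d/\ell\le2\varepsilon d$ such anchors.

**(C) A Lyapunov function.** Let the anchor be at level $k$. For each copy and each side of $x$, take the distance from $x$ to the particles of the anchor's lineage on that side that are not in the core. This distance is $\infty$ if there are none. Call the four distances $D_1,\dots,D_4$ and their minimum $D$. Then $D\ge r_{k+1}$. With $m_k$ the number of occupied scales below $k$, define

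$$\omega=M^{m_k+1},\qquad V=\omega\Big(\sum_{i=1}^4D_i^{-2}\Big)^{\gamma/2}.$$

Thus $\omega D^{-\gamma}\le V\le2\omega D^{-\gamma}$, and $V=0$ exactly at release. At failure, set $V=\ell^{-\gamma}$.

Let $m(d)$ be the number of occupied scales $j$ with $r_{j+1}<d$. We claim that, just after a move to $k[d]$ or the corresponding failure,

$$V\le4M^{m(d)+1}\max\{d,\ell\}^{-\gamma}.\tag{4}$$

Let $u$ be the number of scales $j>k[d]$ with $r_{j+1}<d$. All of them are occupied. Hence $m_{k[d]}=m(d)-u$ and $r_{k[d]+1}\ge2^{-u-1}d$, which gives (4) because $M\ge2$. At failure we have $d\le2^{m(d)+1}\ell$, which gives (4) again. The same argument bounds the initial value:

$$V_0\le4M^{m+1}\operatorname{dist}(a,b)^{-\gamma}.$$

We now bound the drift of $V$ while (3) holds.

*Mergers with a lineage at distance $d\le D$.* Whether or not the level changes, the new value of $V$ is at most $4\omega\max\{d,\ell\}^{-\gamma}$. By (3), the sum of $\max\{d,\ell\}^{-\gamma}$ over these lineages is at most $4\varepsilon D^\delta/\delta$ in each copy.

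*Mergers with a lineage at distance $d>D$.* The sum $\sum_iD_i^{-2}$ grows by at most $2d^{-2}$. By concavity, $V$ grows by at most $\omega D^{2-\gamma}d^{-2}$. By (3), the sum of $d^{-2}$ over these lineages is at most $8\varepsilon/D$ in each copy.

A simultaneous merger in both copies increases $V$ by at most the sum of the two separate bounds. Altogether, mergers contribute at most $48\varepsilon\omega D^\delta/\delta$.

*Cuts that damage the core.* Such a cut lies at a distance $d\le r_k\le D$ from $x$. If $d>\ell$, it removes a core particle belonging to an occupied scale $j<k$ with $r_{j+1}\ge d$. Hence $m(d)\le m_k-1$, and (4) bounds the new value by $4(\omega/M)d^{-\gamma}$. This bound also holds for $d\le\ell$, where the anchor fails. Integrating over both sides and both copies gives a contribution of at most $16\omega D^\delta/(M\delta)$.

*Other cuts.* These do not increase $V$. In the copy and on the side where $D$ is attained, a cut at distance in $(D/2,D)$ occurs at rate $D/2$. It leaves the core whole and sets that distance to $\infty$. This multiplies $V$ by at most $(3/4)^{\gamma/2}\le14/15$. If the core is damaged in the other copy at the same moment, the new value has already been counted in full in the preceding paragraph, so we may still subtract $V/15$. The contribution is at most $-\omega D^\delta/30$.

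With our choice of $M$ and $\varepsilon$, the drift of $V$ is at most

$$\Big(\frac1{125}+\frac1{125}-\frac1{30}\Big)\omega D^\delta\le-\frac1{60}.\tag{5}$$

**(D) Conclusion.** Let $\sigma$ be the first time at which some anchor fails or the first copy is not thin, truncated at $1$. By (5), for each anchor, $V_s+s/60$ is a supermartingale until $\sigma$ or release.

The anchor therefore fails by time $\sigma$ with probability at most $\ell^\gamma V_0$. The probability that $\sigma=1$ and that the anchor is still being followed is at most $60V_0$. Outside these events and an event of probability $p(\xi)$, all anchors are released and none fails. The partitions of the labels then agree until the last release, and the two copies are identical afterwards.

Write $d=\operatorname{dist}(a,b)\in(\ell,h]$. The exceptional probability is at most

$$4^m(\ell^\gamma+60)\,4M^{m+1}d^{-\gamma}+p(\xi)\le Ch^\delta(\ell/d)^\gamma+p(\xi)\le Ch^{2\delta}\ell/d+p(\xi).\qquad∎$$

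## 5 Comparison of tree sequences

### 5.1 The upper bound

**Theorem 1 (approximation of the tree sequence).** *For every $n\ge2$ and $\eta>0$ there is a constant $C$ with the following property. For all $R,h\in\mathbb N$, the law $P$ of the tree sequence of any coalescent of range $h$ satisfies*

$$\bar d(P,P^{\otimes h})\le Ch^{-1+\eta}\qquad\text{and}\qquad\bar d(P,P^{\rm ARG})\le Ch^{-1+\eta}.$$

*In particular, these bounds hold for SMC($h$), and $\bar d(P^{\rm ARG},P^{\otimes h})\le Ch^{-1+\eta}$.*

The strategy is the classical comparison of generators. We run the given process up to time $t$, continue with independent blocks, and differentiate in $t$. Proposition 2 is thus only needed inside a block, where the dynamics is exact. From the process on the whole chromosome, we only need an upper bound on how often two lineages both bridge a gap.

*Proof.* The ARG has range $h$, so the second bound follows from the first. We may assume that $h$ is large and that $R>h$. There are then at most $2R/h$ blocks. We write $A\lesssim B$ for $A\le Ch^{a\delta}B$ with an absolute constant $a$.

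Fix a Lipschitz function $F$. It suffices to show that $|\int F\,dP-\int F\,dP^{\otimes h}|\lesssim R/h$, since $\delta$ is arbitrary.

**(A) The comparison formula.** Given the history up to time $t$, let $\mu_j$ be the law of the trees on $B_j$ when the ARG on that block is continued from its current state. Put

$$g_t=\int F\,d\bigotimes_j\mu_j .$$

Then $g_0=\int F\,dP^{\otimes h}$. Also, $g_t=F(T)$ once all trees are complete.

For lineages $e\ne f$, let $\mathcal J$ be the set of blocks met by both. For $j\in\mathcal J$, let $\mu_j'$ be the law that replaces $\mu_j$ if $e$ and $f$ merge at time $t$. For $\mathcal I\subseteq\mathcal J$, let $g(\mathcal I)$ be the value of $g_t$ with $\mu_j$ replaced by $\mu_j'$ for all $j\in\mathcal I$. Define

$$\Gamma_t(e,f)=g(\mathcal J)-g(\varnothing)-\sum_{j\in\mathcal J}\big(g(\{j\})-g(\varnothing)\big).$$

As a function of time and of the states and partial trees of the blocks, $g_t$ solves the backward equation for independent blocks. Compare the generator of that dynamics with the generator of our process. A cut changes at most one block and has the same rate in both. A pair with $\mathcal J=\varnothing$ changes no block. A pair with $\mathcal J\ne\varnothing$ merges at rate one in all blocks of $\mathcal J$ together, instead of at rate one in each of them separately.

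Since $F$ is bounded and the jump rates are integrable by (1), Dynkin's formula gives

$$\int F\,dP-\int F\,dP^{\otimes h}=\int_0^\infty\mathbb E\sum_{\{e,f\}}\Gamma_t(e,f)\,dt .\tag{6}$$

**(B) A product bound.** Let $\varphi_j$ be the total variation distance between $\mu_j$ and $\mu_j'$. Let $\psi_j\le h$ be the smallest expected number of differing cells over their couplings. Write $\Gamma_t(e,f)$ as

$$\sum_{j\in\mathcal J}\Big[\big(g(\mathcal J_{\le j})-g(\mathcal J_{<j})\big)-\big(g(\{j\})-g(\varnothing)\big)\Big].$$

Each bracket is at most $2\psi_j$ in absolute value. Telescoping once more, it is also a sum over $i\in\mathcal J_{<j}$ of integrals of $F$ against $(\mu_i'-\mu_i)\otimes(\mu_j'-\mu_j)$ and probability measures on the other blocks. The integral over block $j$ is bounded by $\psi_j$, whatever the other trees are. Each such term is hence at most $2\varphi_i\psi_j$ in absolute value. Thus

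$$|\Gamma_t(e,f)|\le2\sum_{j\in\mathcal J}\psi_j\min\Big\{1,\sum_{i\in\mathcal J,\ i<j}\varphi_i\Big\}.\tag{7}$$

We fix $j$ and show that its contribution to (6), bounded by means of (7), is $\lesssim1$.

**(C) Early and late times.** At most $K_t(B_j)^2$ pairs have $j\in\mathcal J$. By (1), the times $t\le h^{\delta-1}$ contribute at most $Ch^{\delta-1}\cdot h\cdot h^{2\delta}\lesssim1$.

For $t\ge t_*$, note that $\psi_j=0$ once all trees of the block are complete. By the Cauchy–Schwarz inequality, (1) and Lemma 1(b), these times contribute at most

$$C\int_{t_*}^\infty h(1+ht)^{5/2}e^{-t/2}\,dt\le C .$$

**(D) Intermediate times.** Let $t\in[h^{\delta-1},t_*]$ and $\ell=\ell(t)$. Let $\xi_i$ be the state on $B_i$ at time $t$. Put $\beta_i=p(\xi_i)$ if $\xi_i$ is $\ell$-sparse, and $\beta_i=1$ otherwise. By (2), Lemma 3 and the Markov property of the block, $\mathbb E\beta_i\le2h^{-40}$.

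Let $d_i$ be the distance between the restrictions of $e$ and $f$ to $B_i$, and let $w_i=\ell/(\ell+d_i)$. Proposition 2 gives

$$\varphi_i\le Ch^{2\delta}w_i+\beta_i,\qquad\psi_j\le Ch^{3\delta}\ell w_j+h\beta_j .$$

Together with $\varphi_i\le1$ and $\psi_j\le h$, this implies

$$\varphi_i\psi_j\lesssim\ell\,w_iw_j+h(\beta_i+\beta_j).\tag{8}$$

Next we count pairs. Let $u,v\in[\ell,2h]$, and let $I,J$ be intervals of lengths at most $2u$ and $2v$, at distance $D\ge0$. We claim that

$$\mathbb E\,(X_t(I,J))_2\lesssim\frac{(uv/\ell)^2}{(D+u+v)^2}.\tag{9}$$

Since $1\le\ell t\lesssim1$, (1) gives $\|K_t(I)\|_p\lesssim u/\ell$ and $\|K_t(J)\|_p\lesssim v/\ell$. For $D\le u+v$, use $X_t(I,J)\le\min\{K_t(I),K_t(J)\}$. For $D>u+v$, use Lemma 1(a) and $e^{-Dt}\le\ell/D\le uv/(\ell D)$. This proves (9).

*The first term of (8).* Let $u$ run over the numbers $2^k\ell\le2h$ with $k\ge0$. Let $\mathcal I_u(i)$ be the family of nonempty intervals $B_i\cap[ku,(k+2)u)$, $k\in\mathbb Z$. If $u$ is the smallest of these numbers that exceeds $d_i$, then $w_i\le2\ell/u$, and $e$ and $f$ both meet some member of $\mathcal I_u(i)$. Therefore

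$$\sum_{i<j}\ \sum_{\{e,f\}:\,i,j\in\mathcal J}w_iw_j\le\sum_{u,v}\frac{4\ell^2}{uv}\sum_{i<j}\ \sum_{I\in\mathcal I_u(i)}\ \sum_{J\in\mathcal I_v(j)}(X_t(I,J))_2 .$$

Measure distances from the left end of $B_j$. For each $k\ge0$, boundedly many $I$ lie at a distance in $[ku,(k+1)u)$. The same holds for $J$, with $v$ in place of $u$ and with $k\le h/v$. Hence

$$\sum_{I,J}\frac1{(\operatorname{dist}(I,J)+u+v)^2}\le C\sum_{k'\le h/v}\ \sum_{k\ge0}\frac1{((k+1)u+(k'+1)v)^2}\le\frac{C\log h}{uv}.$$

By (9), each pair $u,v$ contributes $\lesssim1$ in expectation, and there are $O(\log^2h)$ such pairs. The first term of (8) thus contributes $\lesssim\ell$ at time $t$.

*The second term of (8).* Put $X=X_t(B_i,B_j)$. By (9) with $u=v=h$, we have $\mathbb P(X\ge2)\lesssim h^2(j-i)^{-2}$. Since $(X)_2\le K_t(B_j)^2\mathbf 1\{X\ge2\}$, Hölder's inequality with exponents $8,8,4/3$ yields

$$h\sum_{i<j}\mathbb E\big[(\beta_i+\beta_j)(X)_2\big]\lesssim h\cdot h^{-5}\cdot h^2\cdot h^{3/2}\sum_{i<j}(j-i)^{-3/2}\le C .$$

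The intermediate times therefore contribute

$$\lesssim\int_{h^{\delta-1}}^{t_*}\ell(t)\,dt\le h^\delta(\log h+t_*)\lesssim1 .$$

Summing over the blocks proves the theorem. ∎

**Remark 1.** Simulation programs usually discard a site once its tree is complete, and apply the rule for $r$ to the remaining material. Theorem 1 also covers this convention. The state of a block is then distributed as a restriction of the state of the ARG. Passing to a restriction preserves sparsity and cannot increase $p(\xi)$, and discarding material never increases $X_t(I,J)$. The proof is otherwise unchanged.

### 5.2 The lower bound

The ARG has a feature that SMC($h$) almost lacks: two sites much more than $h$ apart can coalesce in the same event at a time of order one. This determines the exponent.

**Theorem 2 (sharpness).** *For every $n\ge2$ and $\eta>0$, all large $h$ and all $R\ge h^2$,*

$$\bar d\big(P^{\mathrm{SMC}(h)},P^{\rm ARG}\big)\ge h^{-1-\eta}.$$

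*Proof.* Let $H=\lceil h^{1+\delta}\rceil$. Call two integer sites $x,y$ *tied* if

$$H\le|x-y|\le2H\qquad\text{and}\qquad T_x(1,2)=T_y(1,2)\in[1,2].$$

Just before this common time, the lineage of $(1,x)$ carries both sites.

First we count ties in the ARG. Restrict it to the labels $1,2$ at two sites at distance $d\ge1$. With probability at least $e^{-4}$, neither site has coalesced by time $2$. While neither has, the number of lineages carrying both sites is $0$, $1$ or $2$. It increases at rate at least one when it is below $2$, and the total jump rate is at most $2d+6$.

Consider the last $1/d$ units of time before a given $t\in[1,2]$. They show that, with probability at least $c/d^2$, neither site has coalesced at time $t$ and two lineages carry both. These two lineages merge at rate one. The expected number of tied pairs is therefore at least $cR/H$.

In either process, call an integer site $x$ *irregular* if $T_x(1,2)\in[1,2]$ and, just before that time, the restriction to the sites within distance $2H$ of $x$ is not $\ell_0$-sparse. The two labels at $x$ merge at rate one. So Lemma 3, integrated over $t\in[1,2]$, shows that $x$ is irregular with probability at most $h^{-40}$.

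In SMC($h$), no lineage has a gap longer than $h$, because neither transition can create one. A lineage that carries two sites at least $H$ apart thus occupies at least $\delta\log_2h-2>\lambda\log h$ scales at each of them. Hence every tied site of SMC($h$) is irregular.

In the ARG, Lemma 4 shows that a site that is not irregular is tied to at most $h^\delta(2\ell_0+1)\le3h^{2\delta}$ sites.

Now take any coupling. A pair that is tied in the ARG either has an endpoint that is irregular in one of the two processes, or has an endpoint that is not irregular and lies in a differing cell. Consequently,

$$cR/H\le CRHh^{-40}+3h^{2\delta}\,\mathbb E\,\Delta(T,T').$$

Thus $\bar d\ge ch^{-1-3\delta}$. Choose $\delta<\eta/3$. ∎

### 5.3 Consequences

Theorem 1 applies to statistics that depend on the whole chromosome, and not only to sums over windows.

**Corollary 1.** *Let $F$ be Lipschitz and let $\eta>0$. The ARG and any coalescent of range $h$ can be coupled so that*
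$$\mathbb E|F(T)-F(T')|\le CRh^{-1+\eta}.$$
*This error is $o(\sqrt R)$ if $h\ge R^{\alpha}$ for some $\alpha>1/2$ and $\eta$ is small. Moreover, under the ARG,*
$$\mathbb E|F-\mathbb EF|\le CR^{2/3+\eta}.$$

*Proof.* The first claims are immediate from Theorem 1. Under $P^{\otimes h}$, the Efron–Stein inequality gives $\operatorname{Var}F\le Rh$ for $h\le R$. Apply Theorem 1 with $h=\lceil R^{1/3}\rceil$. ∎

Next, let $Y_k$ be an observation with values in a fixed finite set $\mathcal Y$, obtained from the trees in cell $k$ and from noise that is independent between cells. Any finite-valued summary of the neutral mutations in the cell is an example. Let $L$ be the logarithm of the probability of $Y=(Y_k)$ under the ARG. Let $L_h$ be the composite log-likelihood, that is, the sum of the corresponding logarithms over the blocks.

**Corollary 2.** *Under the ARG, $\mathbb E|L-L_h|\le CRh^{-1+\eta}$ for every $\eta>0$, where $C$ also depends on $|\mathcal Y|$. In particular, for even $R$, the mutual information between the observations on the two halves of the chromosome is $O(R^\eta)$.*

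*Proof.* We may assume that $R>h$. Use Theorem 1 and common noise to couple $Y$ with its version $Y'$ on independent blocks. Let $p$ be the expected fraction of differing coordinates, and write $\operatorname{Ent}$ for Shannon entropy. Fano's inequality and concavity give

$$\mathbb E(L-L_h)=\operatorname{Ent}(Y')-\operatorname{Ent}(Y)\le\operatorname{Ent}(Y'\mid Y)\le Rp\log\frac{e|\mathcal Y|}{p}.$$

Also $\mathbb E(L_h-L)^+\le\mathbb E\,e^{L_h-L}\le1$. The first claim follows after adjusting $\eta$. The second is the case $R=2h$. ∎

By Proposition 1 and translation invariance, the tree sequence extends to a stationary process on the whole line.

**Corollary 3.** *The shift by one cell of this process is isomorphic to a Bernoulli shift.*

*Proof.* We use two known results.

- A finite-valued ergodic process is Bernoulli if its $\bar d$-distance from the concatenation of independent copies of its $h$-blocks tends to zero as $h\to\infty$ (Shields 1979; 1996, Chap. IV).
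- A system generated by an increasing sequence of Bernoulli factors is Bernoulli (Ornstein 1974).

The last bound of Corollary 1, applied to sums of bounded functions of finitely many cells, shows that our process is ergodic. By Theorem 1, every finite-valued function of a cell gives a process to which the first result applies. Now take an increasing, generating sequence of finite partitions of the space of trees on a cell. ∎

## 6 Discussion

In the segmentation process of Baake and von Wangenheim (2014), separated segments are exactly independent, but only over a time horizon on which coalescence is absent. Theorem 1 describes what is left of this independence once coalescence has set in. Distant pieces keep meeting in common ancestors, yet these meetings hardly affect the trees. With $R=2h$, the theorem says that the two halves of a chromosome can be made independent by changing $O(R^\eta)$ cells on average, for every $\eta>0$.

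The result differs in kind from the correlation bounds of Wiuf (2006) and Depperschmidt et al. (2015). Those concern a fixed number of regions that move apart, so marginalisation reduces them to a system of bounded size. Here all cells are compared at once, including adjacent ones. This is why a stability estimate such as Proposition 2 is needed. That estimate relies on Lemma 2: over a distance $D$, crossovers detach material at a rate of order $D$, whereas coalescence attaches it at a rate of only $o(D)$.

Several limitations should be stated.

- The constants are far too large for numerical use, and we do not identify the factor $h^{o(1)}$.
- The theorems concern large $h$. They do not explain the good accuracy that is already observed for SMC′.
- The programs of Chen et al. (2009) and Staab et al. (2015) are defined by algorithms that run along the sequence. We do not claim that they coincide with a process of Definition 1.
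- Theorem 2 uses exact equality of coalescence times, so the error for observed sequences may be smaller.

We have also kept the sample size fixed and worked in the diffusion limit. It remains to track the dependence on $n$, and to treat the Wright–Fisher model itself when the chromosome length is of the order of the population size. Both steps of our argument, the passenger coupling and the product bound, use only marginalisation and bounds on transition rates. This makes them natural starting points for those problems.

## References

Baake E, von Wangenheim U (2014) Single-crossover recombination and ancestral recombination trees. J Math Biol 68:1371–1402. arXiv:1206.0950

Chen GK, Marjoram P, Wall JD (2009) Fast and flexible simulation of DNA sequence data. Genome Res 19:136–142

Depperschmidt A, Pardoux E, Pfaffelhuber P (2015) A mixing tree-valued process arising under neutral evolution with recombination. Electron J Probab 20. arXiv:1505.01165

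Derrida B, Jung-Muller B (1999) The genealogical tree of a chromosome. J Stat Phys 94:277–298

Esser M, Probst S, Baake E (2016) Partitioning, duality, and linkage disequilibria in the Moran model with recombination. J Math Biol 73:161–197

Fearnhead P, Donnelly P (2002) Approximate likelihood methods for estimating local recombination rates. J R Stat Soc B 64:657–680

Griffiths RC, Marjoram P (1997) An ancestral recombination graph. In: Donnelly P, Tavaré S (eds) Progress in population genetics and human evolution. Springer, New York, pp 257–270

Hobolth A, Jensen JL (2014) Markovian approximation to the finite loci coalescent with recombination along multiple sequences. Theor Popul Biol 98:48–58

Hudson RR (1983) Properties of a neutral allele model with intragenic recombination. Theor Popul Biol 23:183–201

Lambert A, Miró Pina V, Schertzer E (2021) Chromosome painting: how recombination mixes ancestral colors. Ann Appl Probab 31:826–864

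Marjoram P, Wall JD (2006) Fast "coalescent" simulation. BMC Genet 7:16

McVean GAT, Cardin NJ (2005) Approximating the coalescent with recombination. Phil Trans R Soc B 360:1387–1393

Ornstein DS (1974) Ergodic theory, randomness, and dynamical systems. Yale University Press, New Haven

Rasmussen MD, Hubisz MJ, Gronau I, Siepel A (2014) Genome-wide inference of ancestral recombination graphs. PLoS Genet 10:e1004342

Shields PC (1979) Almost block independence. Z Wahrsch Verw Gebiete 49:119–123

Shields PC (1996) The ergodic theory of discrete sample paths. American Mathematical Society, Providence

Staab PR, Zhu S, Metzler D, Lunter G (2015) scrm: efficiently simulating long sequences using the approximated coalescent with recombination. Bioinformatics 31:1680–1682

Terhorst J (2026) Rates of forgetting for the sequentially Markov coalescent. arXiv:2604.20629

Wilton PR, Carmi S, Hobolth A (2015) The SMC′ is a highly accurate approximation to the ancestral recombination graph. Genetics 200:343–355

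Wiuf C (2006) Consistency of estimators of population scaled parameters using composite likelihood. J Math Biol 53:821–841

Wiuf C, Hein J (1997) On the number of ancestors to a DNA sequence. Genetics 147:1459–1468

Wiuf C, Hein J (1999) Recombination as a point process along sequences. Theor Popul Biol 55:248–259
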